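\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{A Short Proof of the Capacity Scaling Law of\\
Multihop Device-to-Device Caching Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a wireless device-to-device (D2D) network of $n$ randomly placed nodes,
each caching $M$ out of $m$ files. The main result of Jeon, Hong, Ji, Caire, and
Molisch is that, under the protocol model and up to a factor $n^{\epsilon}$, the
per-node throughput $\sqrt{M/m}$ is achievable for every popularity distribution
and is optimal for heavy-tailed ones, provided that $nM\geq m$. We give a short,
self-contained proof of both halves in all parameter regimes. For achievability,
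each node pushes along its row the cached files that are wanted nearby, and pulls
its own file along its column. The probabilistic analysis reduces to two
elementary inequalities and holds for every demand vector. For the converse, we
count the bits that must be received in one fixed square. The factor
$n^{\epsilon}$ improves to a power of $\log n$.
\end{abstract}

\section{Introduction}

On-demand video traffic consists largely of repeated requests for a limited set
of files. If every wireless device stores a few of them, then a request can
usually be served from close by, and many requests can be served at once. With
caches of $M$ files and a library of $m$ files, about $k=m/M$ nodes are needed to
hold the library, and these occupy a region about $\sqrt{k}$ hops wide. One
therefore expects a per-node throughput of about $1/\sqrt{k}$. Jeon, Hong, Ji,
Caire, and Molisch \cite[Theorems 1 and 2]{Jeon} made this precise for random
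networks, with whole files in the caches and with every node served. The purpose
of this paper is to prove their result more simply.

\subsection{Related Work}

\subsubsection{Conventional ad-hoc networks}

The protocol model is due to Gupta and Kumar \cite{GK}, who showed that random
source--destination pairs can each obtain a rate of order $1/\sqrt{n\log n}$.
Relaying through square cells under a periodic schedule, which we also use, is
standard \cite{KV,EMPS}. Upper bounds by geometric cuts appear in \cite{PS}, and
isolated nodes are the classical obstruction to a small transmission range
\cite{Penrose,GK}. The idea that producers spread data along one family of lines
while consumers search along a crossing family is known in sensor networks as
\emph{double rulings} \cite{SZG}. The multicast combs of \cite{SLS} are related.

\subsubsection{Caching networks}

Gitzenis, Paschos, and Tassiulas \cite{GPT} obtained the square-root law on a
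regular grid with centralized placement; see \cite{MY,QC} for related scaling
laws. Lee, Ji, and Molisch \cite{LJM} found throughput--outage laws that are
tight to a constant factor for Zipf-type demands. They work under a physical
model, measure outage by the expected fraction of unserved nodes, and build on
the percolation scheme of \cite{FDTT}. Caching coded pieces of files is studied
in \cite{LL,LLC,JCCM}, and the last two of these papers give information
theoretic converses in their respective models. The idea of isolating about $m/M$
users, whose caches cannot hold the library, comes from the cut-set bound of
Maddah-Ali and Niesen \cite{MN}.

\subsection{Contributions}

The closest work is \cite{Jeon} itself, from which we keep the uniform random
placement and the horizontal-then-vertical routes.\footnote{All statements and
numbers attributed to \cite{Jeon} refer to the arXiv version of November 2015.
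In \cite{LJM}, the journal version is quoted with the achievable order
$1/\sqrt{k\log n}$ for heavy-tailed Zipf demands. We do not claim that
refinement.} The proofs differ as follows.

First, the achievability proof in \cite{Jeon} uses two nested tessellations, a
random selection of sources, and five lemmas, among them a relative entropy bound
on the load of a source. We use one tessellation and one lemma, proved by union
bounds. The point is to choose the search distance so that ``being near a given
node and caching its file'' is about as likely as ``lying in a given cell.'' The
two inequalities which show that no cell is empty or crowded then also show that
no node is unserved or overloaded. Since we count \emph{distinct files} and not
requests, the popularity distribution never enters. This also repairs a step of
\cite{Jeon} that fails for concentrated demands (Remark~\ref{rem:copy}).

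Second, the converse in \cite{Jeon} shows that a constant fraction of all nodes
are far from their files, and then adds up exclusion areas along their paths. We
look at a single square and follow no paths. As a result, the bound applies to
arbitrary processing at the relays, and it extends to coded caches
(Remark~\ref{rem:coded}).

No result on wireless networks or random geometric graphs is assumed.

\subsection{Paper Organization}

Section~\ref{sec:PF} recalls the model and Section~\ref{sec:main} states the
results. Achievability is proved in Section~\ref{sec:ach} and the converse in
Section~\ref{sec:conv}. Section~\ref{sec:zipf} deduces the improved law for steep
Zipf distributions, and Section~\ref{sec:conc} concludes.

\section{Problem Formulation}\label{sec:PF}

We work in the model of \cite{Jeon}. An event holds \emph{with high probability}
(whp) if its probability tends to one as $n\to\infty$. Logarithms are natural,
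and $n$ is assumed large throughout.

\subsection{Network and Caching Model}

The positions of the $n$ nodes are independent and uniform in $[0,1]^2$. A link
joins one transmitter to one receiver and carries $W$ bits per unit time, and a
node transmits on one link at a time. Under the \emph{protocol model}, a link may
be active only if its length is at most $r$ and no other active transmitter is
within distance $(1+\Delta)r$ of its receiver. The constants $W,\Delta>0$ are
fixed. The range $r$ is chosen by the scheme and is common to all links.

The library consists of independent uniform $B$-bit files $F_1,\dots,F_m$. In the
\emph{placement phase}, node $u$ stores a set $Z_u$ of at most $M$ files. The
placement may be random and may depend on the positions, but it is independent of
the demands. It is \emph{decentralized} if the nodes choose their sets
independently.

In the \emph{delivery phase}, node $u$ requests the file with index $f_u$, where
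the $f_u$ are drawn independently from a \emph{popularity distribution} $p$. The
range and the schedule of active links are chosen as functions of the positions,
the placement, and the demands. A node may transmit any function of what it has
cached or received. Our achievable scheme only forwards and copies packets.

\subsection{Throughput and Scaling Regime}

Suppose that delivery takes time $\tau_B$. The per-node throughput is
$T_n=\liminf_{B\to\infty}B/\tau_B$ if every node decodes its file with error
probability tending to zero as $B\to\infty$. Otherwise the network is in
\emph{outage} and $T_n=0$.

The positive integers $m$ and $M$ scale as
\begin{equation}
m=a_1n^{\alpha},\qquad M=a_2n^{\beta},\qquad
k:=\frac{m}{M}=\frac{a_1}{a_2}\,n^{\alpha-\beta},
\end{equation}
where $\alpha,a_1,a_2>0$ and $0\leq\beta\leq\alpha$. As in \cite{Jeon}, rounding
in these relations is ignored.

\section{Main Results}\label{sec:main}

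The five regimes of \cite{Jeon} are the following.
\begin{itemize}
\item Regime I ($\alpha-\beta>1$) and Regime II ($\alpha-\beta=1$, $a_1>a_2$).
Here $nM\leq\theta m$ for a constant $\theta<1$.
\item Regime III ($\alpha-\beta=1$, $a_1\leq a_2$). Here $k=\Theta(n)$ and
$k\leq n$.
\item Regime IV ($0<\alpha-\beta<1$).
\item Regime V ($\alpha=\beta$, $a_1>a_2$). Here $k>1$ is a constant.
\end{itemize}

\begin{theorem}\label{thm:ach}
In Regimes III, IV, and V there is a random placement of whole files such that,
for every fixed demand vector, the throughput
\begin{equation}\label{eq:ach}
T_n=\Omega\left(\frac{1}{\sqrt{k}\,\log^2 n}\right)
\end{equation}
is achieved with probability at least $1-8/n$. The implied constant depends only
on $W$ and $\Delta$. In Regimes IV and V the placement is decentralized and
uniform over the library.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:ach}.
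\end{IEEEproof}

Averaging over the demands shows that \eqref{eq:ach} holds whp for every
popularity distribution. For any $\epsilon>0$, this gives
$\Omega(n^{-1/2-\epsilon})$, $\Omega(n^{-(\alpha-\beta)/2-\epsilon})$, and
$\Omega(n^{-\epsilon})$ in Regimes III, IV, and V, respectively. These are the
assertions of \cite[Theorem 1]{Jeon}, which claims no positive throughput in
Regimes I and II.

\begin{definition}[Heavy tail]\label{def:heavy}
The popularity distribution is \emph{heavy-tailed} if for every $\theta<1$ there
is $c=c(\theta)>0$ such that, for large $n$, every set of at most $\theta m$
files has probability at most $1-c$. \hfill$\lozenge$
\end{definition}

It suffices to check this for the $\lfloor\theta m\rfloor$ most popular files, so
every distribution in \cite[Definition 3]{Jeon} qualifies.

\begin{theorem}\label{thm:conv}
For a heavy-tailed popularity distribution, every scheme satisfies whp
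\begin{equation}
T_n=\begin{cases}
0 & \text{in Regimes I and II},\\
O\big(1/\sqrt{k\log n}\big) & \text{in Regimes III and IV},\\
O(1/\log n) & \text{in Regime V}.
\end{cases}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:conv}.
\end{IEEEproof}

This contains \cite[Theorem 2]{Jeon}, where the middle bound is
$O(n^{\epsilon}/\sqrt{k})$. Because Theorem~\ref{thm:ach} allows any demand
vector, it also yields \cite[Theorem 3]{Jeon} without a second analysis.

\begin{cor}\label{cor:zipf}
In Regime IV, let $p(f)$ be proportional to $f^{-\gamma}$ with
$\gamma>1+1/\alpha$, and put $\alpha_0=\max\{\beta,1/(\gamma-1)\}$. Then
$T_n=\Omega(n^{-(\alpha_0-\beta)/2-\epsilon})$ is achievable whp for every
$\epsilon>0$.
\end{cor}
\begin{IEEEproof}
See Section~\ref{sec:zipf}.
\end{IEEEproof}

\section{Universally Achievable Throughput}\label{sec:ach}

We prove Theorem~\ref{thm:ach} for the three regimes together. Fix the demand
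vector.

\subsection{File Placement and Delivery}

\noindent{\bf File placement}: In Regimes IV and V, the nodes store independent
uniform $M$-subsets of the library. In Regime III, arrange the files around a
circle in uniformly random order, and let the nodes in turn take the next $M$
files. Since $nM\geq m$, every file is then stored. In all three regimes, each
$Z_v$ is a uniform $M$-subset and the placement is independent of the positions.

\medskip
\noindent{\bf Cells and windows}: Put
\begin{equation}
g=\left\lfloor\sqrt{\frac{n}{2\log n}}\right\rfloor,\qquad a=g^{-2},\qquad
L=\big\lceil\sqrt{k}\,\big\rceil,\qquad
t=\lceil 50e\,na\rceil=\Theta(\log n).
\end{equation}
Divide the unit square into $g\times g$ \emph{cells} of area $a$. The
\emph{window} of a node consists of the cells that are at most $L$ rows and at
most $L$ columns away from its own cell. The other nodes in the window are its
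\emph{neighbors}, and this relation is symmetric.

Every window has area at most $(2L+1)^2a\leq25ka$. In Regimes IV and V we have
$L\leq g$, so every window has area at least $L^2a\geq ka$. In Regime III we have
$L\geq g$, so every window is the whole square.

Let $D_v$ be the set of files in $Z_v$ that are requested by at least one
neighbor of $v$.

\medskip
\noindent{\bf Delivery}: Choose one node in each cell as its \emph{relay}.
\begin{itemize}
\item \emph{Push.} Each node $v$ hands each file of $D_v$ once to its relay. The
file is passed from relay to relay for $L$ cells to the left and to the right,
stopping at the boundary.
\item \emph{Pull.} Suppose that $u$ does not cache $f_u$, and let $v$ be any
neighbor that does. Then $f_u\in D_v$, so the file reaches the relay in the row
of $v$ and the column of $u$. From there it is passed along the column to the
relay of $u$, and then to $u$.
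\end{itemize}

\subsection{Achievable Throughput}

The following lemma shows that the delivery is well defined and bounds its load.

\begin{lemma}\label{lem:good}
With probability at least $1-8/n$, the following hold:
\begin{itemize}
\item[(a)] every cell contains a node, and every node finds its file in its own
cache or at a neighbor;
\item[(b)] every cell contains fewer than $t$ nodes, and $|D_v|<t$ for every
node $v$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(a) Each node lies in a given cell with probability $a$. In Regimes IV and V,
given the position of $u$, each other node independently is a neighbor of $u$
that caches $f_u$ with probability at least $ka\cdot k^{-1}=a$. In Regime III,
node $u$ always finds its file. Hence a given cell or node violates (a) with
probability at most
\begin{equation}
(1-a)^{n-1}\leq e^{1-na}\leq e\,n^{-2}.
\end{equation}

(b) Any $t$ given nodes all lie in a given cell with probability $a^t$. If
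$|D_v|\geq t$, then some $t$ nodes other than $v$, with pairwise distinct
requests, all lie in the window of $v$ and all have their requests in $Z_v$. For
$t$ given nodes with distinct requests, these two events are independent. The
first has probability at most $(25ka)^t$, and the second has probability
$\binom{M}{t}/\binom{m}{t}\leq k^{-t}$. Hence a given cell or node violates (b)
with probability at most
\begin{equation}
\binom{n}{t}(25a)^t\leq\left(\frac{25e\,na}{t}\right)^t\leq2^{-t}\leq n^{-2}.
\end{equation}

There are at most $2n$ cells and nodes in total, and $2(e+1)<8$.
\end{IEEEproof}

Assume (a) and (b). The rest of the proof is deterministic. A cell takes part
only in pushes that start in the nearest $2L+1$ cells of its row. There are at
most $(2L+1)t^2$ of these, and each needs at most three transmissions from the
cell. It takes part only in pulls that end in the nearest $2L+1$ cells of its
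column. There are at most $(2L+1)t$ of these, and each needs at most one
transmission from the cell. Thus each cell makes at most
\begin{equation}
\Lambda=4(2L+1)t^2=O\big(\sqrt{k}\,\log^2n\big)
\end{equation}
file transmissions.

It remains to schedule them, which we do in the usual way. Take $r=3/g$, which
exceeds the length of every hop, and let $J=\lceil3\Delta\rceil+8$. Color the
cells by their row and column indices modulo $J$. The $J^2$ colors take turns,
with one transmitter in each active cell. Every receiver is then at distance at
least $(J-1)/g-r>(1+\Delta)r$ from all other transmitters, so each cell can
transmit at rate $W/J^2$.

To respect the order of the hops, cut each file into $b=\lceil\sqrt{B}\rceil$
packets, and let the $d$th hop from a cache carry packet $i$ in frame $i+d-1$.
Since $d\leq2L+2$, delivery ends after $b+2L+1$ frames, each of duration
$J^2\Lambda\lceil B/b\rceil/W$. Letting $B\to\infty$ gives
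$T_n\geq W/(J^2\Lambda)$, which proves Theorem~\ref{thm:ach}.

\begin{remark}\label{rem:copy}
It matters that $D_v$ counts files. With the parameters used there,
\cite[Lemma 5]{Jeon} asserts that no source serves more than $n^{\epsilon}$
\emph{nodes}. This fails in Regime IV if all nodes request the same file, because
about $n/k$ holders must serve them all.

Moreover, with whole files in the caches, the theorem itself requires relays to
copy packets. Take $M=1$, $m=n$, $p(1)=1/2$, and all other files equally popular.
Each file is requested with probability at least $1-e^{-1/2}$, so a placement
that avoids outage whp must whp store every file exactly once. If each request
were a separate flow out of a cache, the holder of file $1$ would send about
$n/2$ copies, and $T_n$ would be $O(1/n)$.
\end{remark}

\section{Converse}\label{sec:conv}

We now prove Theorem~\ref{thm:conv}. We use two standard facts. By Chebyshev's
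inequality, a binomial variable whose mean tends to infinity is whp between half
and twice its mean. By Fano's inequality, a set of nodes that decodes $j$
distinct files, none of which is cached in the set, must receive $(1-o(1))jB$
bits from outside as $B\to\infty$.

\subsection{Regimes I and II}

At most $nM\leq\theta m$ files are stored in the network. By
Definition~\ref{def:heavy}, all $n$ requests fall among them with probability at
most $(1-c(\theta))^n$. Hence $T_n=0$ whp.

\subsection{Transmission Range and Spatial Reuse}

For Regimes III, IV, and V, fix $\theta\in[1/2,1)$ with $M\leq\theta m$, and let
$c=c(\theta)$. Put $h=\lceil\sqrt{2n/\log n}\,\rceil$ and
$\rho=1/(3h)=\Theta(\sqrt{\log n/n})$.

\begin{lemma}\label{lem:range}
Whp, every delivery with $r<\rho$ is in outage.
\end{lemma}
\begin{IEEEproof}
Divide the unit square into $h^2$ squares of side $3\rho$ and area $q=h^{-2}$.
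Let $X$ count the squares that contain exactly one node, with that node in the
central subsquare of side $\rho$. Then
\begin{equation}
\mu:=\EE X=\frac n9(1-q)^{n-1}=n^{1/2+o(1)},\qquad
\EE[X(X-1)]\leq\Big(\frac n9\Big)^2(1-2q)^{n-2}\leq\frac{\mu^2}{(1-q)^2}.
\end{equation}
Thus $X$ has variance $o(\mu^2)$, and $X\geq\mu/2$ whp. Given the positions and
the caches, these $X$ nodes all cache their own requests with probability at most
$(1-c)^X$. So whp one of them does not, and it can receive nothing if $r<\rho$.
\end{IEEEproof}

We may therefore assume $r\geq\rho$. Put $K=\lceil2/\Delta\rceil^2$.

\begin{lemma}\label{lem:pack}
At any time, a square of side at most $r$ contains the receivers of at most $K$
active links.
\end{lemma}
\begin{IEEEproof}
If $u\to v$ and $u'\to v'$ are both active, then
$|v-v'|\geq|v-u'|-|u'-v'|\geq\Delta r$. The square splits into $K$ subsquares of
diameter less than $\Delta r$.
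\end{IEEEproof}

\subsection{Regimes III and IV}

Let $Q=[0,\ell]^2$ with $\ell=\sqrt{k/(8n)}<1$. Whp the number $s$ of nodes in
$Q$ satisfies $k/16\leq s\leq k/4$. Fix such positions, fix the caches, and
reveal the requests of these nodes one at a time. Call a request \emph{fresh} if
its file is neither cached in $Q$ nor among the requests already revealed. This
excludes at most $s(M+1)\leq2sM\leq m/2$ files, so each request is fresh with
conditional probability at least $c$. The number of fresh requests therefore
dominates a binomial variable with parameters $s$ and $c$, and is whp at least
$ck/32$. Consequently, $(1-o(1))ckB/32$ bits must enter $Q$.

The receiver of a link entering $Q$ lies within distance $r$ of the top or right
side of $Q$. This part of $Q$ is covered by $2\lceil\ell/r\rceil$ squares of side
$r$. By Lemma~\ref{lem:pack}, bits enter $Q$ at rate at most
$2KW\lceil\ell/\rho\rceil$. Since $\ell/\rho=\Theta(\sqrt{k/\log n})\to\infty$,
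we obtain whp
\begin{equation}
T_n\leq\frac{64KW\lceil\ell/\rho\rceil}{ck}
=O\left(\frac{1}{\sqrt{k\log n}}\right).
\end{equation}

\subsection{Regime V}

The square $[0,\rho]^2$ whp contains at least $n\rho^2/2=\Theta(\log n)$ nodes.
Given the positions and the caches, each of them independently requests a file
outside its own cache with probability at least $c$. So whp at least $cn\rho^2/4$
of them must each receive $(1-o(1))B$ bits. By Lemma~\ref{lem:pack}, they receive
at a total rate of at most $KW$. Hence whp
\begin{equation}
T_n\leq\frac{4KW}{cn\rho^2}=O\left(\frac1{\log n}\right).
\end{equation}
This completes the proof of Theorem~\ref{thm:conv}.

\begin{remark}\label{rem:coded}
Theorem~\ref{thm:conv} remains true if each cache is an arbitrary $MB$-bit
function of the library. Only the meaning of ``cached'' has to change. Fix the
positions and the caching functions. For a set $S$ of nodes with joint cache
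content $Y_S$, let
\[
\eta_{S,f}=H(F_f\mid Y_S,F_1,\dots,F_{f-1})/B\in[0,1].
\]
Before drawing the demands, pass to a subsequence of $B$ along which these
finitely many numbers converge. Suppose that $|S|M\leq(1-2\delta)m$, and call $f$
\emph{cached in $S$} if $\lim\eta_{S,f}<\delta$. The chain rule gives
$\sum_f\eta_{S,f}\geq2\delta m$, so at most $(1-\delta)m$ files are cached in
$S$. By the chain rule and Fano's inequality, $S$ must receive $(\delta-o(1))jB$
bits in order to decode $j$ distinct files not cached in $S$.

When $S$ is a single node, or the whole network in Regimes I and II, take
$\delta=(1-\theta)/2$. When $S$ is the set of nodes in $Q$, take $\delta=3/8$;
freshness then excludes at most $5m/8+s\leq7m/8$ files. In each case
Definition~\ref{def:heavy} applies, and the arguments above hold with different
constants.
\end{remark}

\section{Improved Achievable Throughput}\label{sec:zipf}

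To prove Corollary~\ref{cor:zipf}, note that $\alpha_0<\alpha$. We may assume
that $\alpha_0+\epsilon<\alpha$. Let $m'=\lceil n^{\alpha_0+\epsilon}\rceil$. The
probability that some node requests a file with index above $m'$ is at most
\begin{equation}
n\sum_{f>m'}f^{-\gamma}\leq\frac{n\,(m')^{1-\gamma}}{\gamma-1}
\leq\frac{n^{-\epsilon(\gamma-1)}}{\gamma-1}\to0.
\end{equation}
Now apply Theorem~\ref{thm:ach} to the library formed by the first $m'$ files. It
lies in Regime IV, with $k=\Theta(n^{\alpha_0-\beta+\epsilon})$, and the
corollary follows.

\section{Concluding Remarks}\label{sec:conc}

We have derived the multihop scaling law of \cite{Jeon} from union bounds for a
push--pull scheme and from a bound on the traffic into one square. The
achievability proof uses only two properties of the placement: each cache is a
uniform subset independent of the positions, and each request can be found within
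its window. This is why one argument covers both the centralized and the
decentralized regimes. We have not optimized the logarithmic factors. The bounds
of Theorems~\ref{thm:ach} and~\ref{thm:conv} differ by a factor of order
$\log^{3/2}n$ in Regimes III and IV, and of order $\log n$ in Regime V.

\end{document}
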